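# Validity of the Nonlinear Schrödinger Approximation for Internal Waves in a Continuously Stratified Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional Euler equations for a continuously and stably stratified fluid between two horizontal walls, with or without the Boussinesq approximation. Since the 1970s the Nonlinear Schrödinger (NLS) equation has served as a formal model for the envelope of small internal wave packets. Its justification is obstructed by infinitely many three-wave resonances, which destabilize periodic wave trains long before the NLS time scale. We prove that for localized packets and prepared data the approximation nevertheless holds in Sobolev spaces over the full NLS time scale. For every stratification and all sufficiently long carrier waves of the first mode, the envelope may be arbitrarily large. For other carriers we assume three non-resonance conditions and a bound on the area under the envelope. Above the bound belonging to an isolated unstable triad, the stability estimate fails.

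## 1 Introduction

This paper concerns internal gravity waves in an inviscid, incompressible fluid filling the channel $\mathbb S=\mathbb R\times(0,\pi)$, with coordinates $(x,z)$. The velocity $u=(u_1,u_2)$, the buoyancy $b$ and the pressure $p$ satisfy
$$
\begin{aligned}
&(\rho_0-\mu b)(u_t+u\cdot\nabla u)+\nabla p=b\,e_z,\qquad b_t+u\cdot\nabla b+N^2u_2=0,\\
&\operatorname{div}u=0,\qquad u_2|_{z=0,\pi}=0 .
\end{aligned}\tag{1.1}
$$
Here $\rho_0,N\in C^\infty([0,\pi])$ are positive, $\mu\ge0$ is a constant, and $\rho_0'=-\mu N^2$. For $\mu>0$ these are the Euler equations with density $\rho_0-\mu b$ and gravity $1/\mu$. For $\mu=0$ and $\rho_0=1$ they are the Boussinesq equations. A velocity of finite energy has the form $u=\nabla^\perp\psi=(-\psi_z,\psi_x)$ with $\psi\in H^1_0(\mathbb S)$. We write
$$
U=(\psi,b),\qquad \|U\|_s=\|(\nabla\psi,b)\|_{H^s(\mathbb S)} .
$$

The linearization at rest has the solutions $\Phi_m(k,z)e^{i(kx-\omega_m(k)t)}$, $m\in\mathbb Z\setminus\{0\}$, where $\omega_m=kc_m$. The phase speeds $c_1(k)>c_2(k)>\dots\to0$ are determined by
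$$
-(\rho_0\varphi_m')'+k^2\rho_0\varphi_m=c_m^{-2}N^2\varphi_m,\qquad \varphi_m(0)=\varphi_m(\pi)=0 . \tag{1.2}
$$
Moreover $c_{-m}=-c_m$ and $\Phi_m=(\varphi_m,N^2\varphi_m/c_m)$.

Fix a mode number $n\ge1$ and a wave number $k_0>0$. For $0<\varepsilon\ll1$ put
$$
\lambda_0=\omega_n(k_0),\quad c=\omega_n'(k_0),\quad \Phi=\Phi_n(k_0),\quad \theta=k_0x-\lambda_0t,\quad X=\varepsilon(x-ct),\quad \tau=\varepsilon^2t .
$$
The wave packet
$$
\varepsilon\Psi_{NLS}=\varepsilon A(X,\tau)\,\Phi(z)\,e^{i\theta}+\mathrm{c.c.}
$$
is the leading term of a formal solution if
$$
A_\tau=\tfrac i2\,\omega_n''(k_0)A_{XX}+i\nu|A|^2A, \tag{1.3}
$$
with a constant $\nu\in\mathbb R$ determined in Section 3. For internal waves in a channel such derivations were given by Grimshaw [10] and by Liu and Benney [21]. We ask whether solutions of (1.1) really follow this prediction for times of order $\varepsilon^{-2}$.

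The main obstacle is resonance. Let
$$
\Sigma_r=\{(k,\omega_m(k)):k\ne0,\ m\ne0\},\qquad \Sigma=\overline{\Sigma_r}=\Sigma_r\cup(\mathbb R\times\{0\}),\qquad \xi_0=(k_0,\lambda_0).
$$
For $\xi=(k,\omega_m(k))\in\Sigma_r$ let $g(\xi)=\omega_m'(k)-c$ be the group velocity relative to the packet. Two points $\xi_1$ and $\xi_2=\xi_1+\xi_0$ of $\Sigma_r$ form a *triad* with the carrier. With $T=\varepsilon t$ and $g_j=g(\xi_j)$, small waves at these frequencies formally obey
$$
\partial_Ta_1+g_1\partial_Xa_1+i\Gamma^-\bar Aa_2=0,\qquad \partial_Ta_2+g_2\partial_Xa_2+i\Gamma^+Aa_1=0, \tag{1.4}
$$
with real coefficients $\Gamma^\pm$ defined in (2.4). The triad is called *unstable* if $\Gamma^+\Gamma^-<0$. For constant $A\neq0$ it then produces growth at a rate of order $\varepsilon$, much faster than the NLS dynamics.

By the intermediate value theorem, $\omega_m(k)+\omega_{m'}(k+k_0)=\lambda_0$ has a solution $k>0$ for all $m\ge1$ and $m'>n$. Every carrier thus belongs to infinitely many triads in which it has the highest frequency, and this is the unstable configuration [13]. The resulting instability of plane internal waves was recently proved for the linearized inviscid equations [4] and for the nonlinear viscous equations [3].

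Error estimates for the NLS approximation go back to Kalyakin [16]. For surface gravity waves they were obtained in [24, 8, 14]. Schneider [22] showed that quadratic resonances are admissible when the corresponding triads are stable. The conserved quantity of such a triad was used as a weight in the energy in [7], and by Düll [6] for water waves with surface tension. Unstable triads can invalidate the approximation [22, 23]. These works deal with finitely many branches of the dispersion relation.

For (1.1), local well-posedness and the modal decomposition were studied in [5]. In the whole plane, with constant $N$ and $\mu=0$, Jurja and Widmayer [15] obtained the lifespan $\varepsilon^{-2}$ for localized data of size $\varepsilon$. The packets considered here have Sobolev norm of order $\varepsilon^{1/2}$ and width $\varepsilon^{-1}$. To our knowledge, neither the validity of (1.3) for (1.1) nor the existence of such packets over the NLS time scale was known.

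We call $\xi\in\Sigma_r$ *comoving* if $g(\xi)=0$, and we assume:

- **(H1)** $j\xi_0\notin\Sigma$ for all integers $j\ge2$.
- **(H2)** $c\ne c_m(0)$ for all $m$.
- **(H3)** If $\xi\ne\pm\xi_0$ is comoving, then $\xi+\xi_0\notin\Sigma$ and $\xi-\xi_0\notin\Sigma$.

The first two conditions are already needed for the formal expansion. The third excludes only those resonant waves that travel exactly with the packet.

**Theorem 1.1.** *Assume (H1)–(H3). The number $\alpha_*$ defined in (2.6) belongs to $(0,\infty]$ and has the following property. Let $\tau_0>0$, let $s\ge4$ be an integer, $d=4s+5$ and $M\ge2d$. Let $A\in C^\infty([0,\tau_0],\mathscr S(\mathbb R))$ solve (1.3), with*
$$
\sup_{0\le\tau\le\tau_0}\|A(\cdot,\tau)\|_{L^1}<\alpha_* .
$$
*Then there are $\varepsilon_0,C>0$ and approximations $U^a$, constructed in Proposition 3.2, such that for $0<\varepsilon<\varepsilon_0$ the following holds. If $\|U(0)-U^a(0)\|_s\le\varepsilon^M$, the solution of (1.1) exists for $0\le t\le\tau_0\varepsilon^{-2}$, and on this interval*
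$$
\|U(t)-U^a(t)\|_s\le\varepsilon^{M-d},\qquad \|U(t)-\varepsilon\Psi_{NLS}(t)\|_s\le C\varepsilon^{3/2}. \tag{1.5}
$$

The pointwise error in velocity and buoyancy is $O(\varepsilon^2)$, while the packet has size $\varepsilon$. The next result verifies the hypotheses.

**Theorem 1.2.**

*a) For every stratification there is $k_*>0$ such that for $n=1$ and $0<k_0<k_*$ the conditions (H1)–(H3) hold and $\alpha_*=\infty$. For the Boussinesq equations with $N=1$ this is true for all first-mode carriers with $\lambda_0<(1-2^{-2/3})^{1/2}\approx0.608$.*

*b) Suppose that $\omega_m''<0$ on $(0,\infty)$ for all $m\ge1$, as is the case when $N^2/\rho_0$ is constant. Then for every $n$ the conditions (H1)–(H3) hold for all but countably many $k_0$.*

In case a), every NLS solution with Schwartz data is therefore realized by (1.1), despite the unstable triads.

The threshold $\alpha_*$ can be finite only if coupled waves leave the packet in opposite directions. For a triad we put
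$$
\kappa=\big|\Gamma^+\Gamma^-/(g_1g_2)\big|^{1/2}.
$$
An isolated unstable triad with $g_1g_2<0$ admits all areas below $\pi/(2\kappa)$ by Lemma 2.1. This value cannot be improved.

**Theorem 1.3.** *Assume (H1) and (H2). Let $\xi_1,\xi_2$ be an unstable triad with $g_1g_2<0$, and suppose that no other point of $\xi_1+\mathbb Z\xi_0$ lies in $\Sigma$. Let $A$ be a Schwartz solution of (1.3) with $A(\cdot,0)\ge0$ and $\int A(X,0)\,dX>\pi/(2\kappa)$, and let $s\ge4$. Then for every $d>0$, all large $M$ and all small $\varepsilon$, there are data with $\|U(0)-U^a(0)\|_s\le\varepsilon^M$ for which the first bound in (1.5) fails within a time $O(\varepsilon^{-1}|\log\varepsilon|)$.*

Theorem 1.3 concerns stability. It does not exclude that particular solutions stay near the packet. We also make no claim for unprepared data.

The mechanism behind Theorem 1.1 is familiar in the physics literature [17, 18]: resonant waves leave a localized packet after a bounded amplification (compare also [22]). We turn this into an estimate by letting the weights of [6, 7, 22] depend on the area of the envelope to the left of a point. Monotone weights of this kind go back to Kato [19] and Alinhac [1]. For two waves, our choice is the diagonal Lyapunov function of Bastin and Coron [2].

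Three further difficulties are specific to (1.1). First, the branches accumulate at zero frequency, and the coupling loses a vertical derivative. We remove this loss by using the isopycnal coordinates of the approximation (see [9] for such coordinates) and then localize in space-time frequency. Second, the carrier resonates with infinitely many long waves, which we control by a normal form and a local decay estimate. Third, vertical derivatives do not commute with the linear flow. We therefore accept a loss of powers of $\varepsilon$ and compensate for it by an approximation of high order, as in geometric optics [12].

Section 2 describes the resonances and proves Theorem 1.2. The approximation is built in Section 3. Theorems 1.1 and 1.3 are proved in Sections 4 and 5.

**Notation.** We write $\langle X\rangle=(1+X^2)^{1/2}$ and $(F,G)=\int_0^\pi F\cdot\bar G\,dz$. The frequency $\xi=(k,\lambda)$ belongs to $e^{i(kx-\lambda t)}$, so $D=(D_x,i\partial_t)$ with $D_x=-i\partial_x$. Constants in $\lesssim$ and $O(\cdot)$ are independent of $\varepsilon$.

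## 2 The stream function formulation and the resonances

Taking the curl in (1.1) gives
$$
\mathcal G(U):=\mathcal PU+\mathcal N(U)=0,\qquad \mathcal P=\mathcal M\partial_t+J\partial_x, \tag{2.1}
$$
where $\mathcal M=\operatorname{diag}(\mathcal L,N^{-2})$, $\mathcal L=-\operatorname{div}\rho_0\nabla$, $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$, and
$$
\mathcal N(U)=\Big(\operatorname{curl}\big(\mu bu_t-(\rho_0-\mu b)\,u\cdot\nabla u\big),\ N^{-2}u\cdot\nabla b\Big).
$$
We shall use two structural facts.

- **(S1)** Every monomial of $\mathcal G$ has real coefficients and an odd total number of $t$- and $x$-derivatives.
- **(S2)** If both components of $U$ vanish on the walls, so does the second component of $\mathcal G(U)$.

The symbol of $\mathcal P$ is $P(\xi)=i(kJ-\lambda\mathcal M(k))$, and $J\Phi_m=c_m\mathcal M(k)\Phi_m$. We take $\Phi_m$ real, even and analytic in $k$, with $(\mathcal M(k)\Phi_m,\Phi_m)=1$.

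For $\lambda\ne0$, elimination of $b$ reduces $P(\xi)U=F$ to a Sturm–Liouville problem. For smooth $F$ it has a smooth solution with $\psi=0$ on the walls if $\xi\notin\Sigma$, or if $\xi$ lies on the branch $m$ and $(F,\Phi_m(k))=0$. If $F_2$ vanishes on the walls, so does $b$.

Differentiating (1.2) in $k$ shows that, for $m\ge1$,
$$
\frac{d(c_m^{-2})}{d(k^2)}=\frac{\int\rho_0\varphi_m^2}{\int N^2\varphi_m^2}>0,\qquad
\omega_m'=c_m\,\frac{\int\rho_0\varphi_m'^2}{\int\rho_0(\varphi_m'^2+k^2\varphi_m^2)}\in(0,c_m]. \tag{2.2}
$$
By the min-max principle, $\omega_m(k)$ increases to $\omega_\infty=\max N\rho_0^{-1/2}$ as $k\to\infty$. In particular, the points with $g\ge-c/2$ form a bounded subset of finitely many branches.

The coupling to the carrier is given by the operators $Q_\pm(\xi)$ defined by
$$
\mathcal N''(0)\big(\Phi e^{\pm i\theta},Ue^{i(kx-\lambda t)}\big)=\big(Q_\pm(\xi)U\big)e^{i(kx-\lambda t)\pm i\theta}.
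$$
By (S1) their coefficients are purely imaginary. Since $\mathcal N''(0)(\Phi e^{i\theta},\Phi e^{-i\theta})$ is also real,
$$
Q_\mp(\pm\xi_0)\Phi=0 . \tag{2.3}
$$

A *chain* is a maximal sequence $\xi_1,\dots,\xi_p\in\Sigma_r$ with $p\ge2$ and $\xi_{j+1}=\xi_j+\xi_0$. Its length is at most $1+2\omega_\infty/\lambda_0$. Let $\Phi^j$ be the mode belonging to $\xi_j$, put $g_j=g(\xi_j)$, and define real numbers $\Gamma^\pm_j$ by
$$
i\Gamma_j^+=(Q_+(\xi_j)\Phi^j,\Phi^{j+1}),\qquad i\Gamma_j^-=(Q_-(\xi_{j+1})\Phi^{j+1},\Phi^j). \tag{2.4}
$$
We say that the chain *admits the area* $\alpha$ if there are smooth positive functions $w_1,\dots,w_p$ on $[0,\alpha]$ such that the quadratic form
$$
\sum_{j=1}^pg_jw_j'(\zeta)\,a_j^2+2\sum_{j=1}^{p-1}\big|\Gamma_j^+w_{j+1}(\zeta)-\Gamma_j^-w_j(\zeta)\big|\,a_ja_{j+1} \tag{2.5}
$$
is negative definite on $\mathbb R^p$ for every $\zeta\in[0,\alpha]$. We set
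$$
\alpha_*=\sup\{\alpha:\text{ every chain admits the area }\alpha\}. \tag{2.6}
$$

**Lemma 2.1.** *Assume (H1)–(H3).*

*a) A chain whose $g_j$ all have the same sign admits every area.*

*b) A chain with $p=2$ and $g_1g_2<0$ admits every area if $\Gamma^+\Gamma^-\ge0$, and every area below $\pi/(2\kappa)$ otherwise.*

*c) $\alpha_*>0$.*

**Proof.** We first show that $|g|\ge g_0>0$ on the union of all chains. Otherwise there are points $\xi^i$ of chains with $g(\xi^i)\to0$. After passing to a subsequence and using the symmetry $\xi\mapsto-\xi$, they converge along one branch to a point $\xi$, and $\xi^i+\xi_0\in\Sigma_r$. By (H2), $\xi\ne0$. Thus $\xi$ is comoving and $\xi+\xi_0\in\Sigma$, so (H3) and (H1) force $\xi=-\xi_0$. Then $\xi^i+\xi_0\to0$. The phase speeds of these points are difference quotients of $\omega_n$ at $-k_0$ and tend to $c$. Hence $c=c_m(0)$ for some $m$, contrary to (H2).

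a) Take $w_j=e^{-\Lambda\operatorname{sgn}(g_j)\zeta}$ with $\Lambda$ large.

b) Replacing $\zeta$ by $\alpha-\zeta$ if necessary, assume $g_1>0>g_2$. If $\Gamma^+\Gamma^-\ne0$, put $w_1=|\Gamma^+|/y$ and $w_2=|\Gamma^-|y$ with $y>0$. The form (2.5) is negative definite if
$$
y'>\kappa\,\big|y^2-\operatorname{sgn}(\Gamma^+\Gamma^-)\big| .
$$
With $\eta>0$ small, take $y=1+\eta e^{3\kappa\zeta}$ if $\Gamma^+\Gamma^->0$, and $y=\tan((\kappa+\eta)\zeta+\eta)$ if $\Gamma^+\Gamma^-<0$. If $\Gamma^-=0$, take $w_1=e^{-\zeta}$ and $w_2=\eta e^\zeta$. The case $\Gamma^+=0$ is symmetric.

c) By a), only chains containing a point with $g>0$ matter. They lie in a bounded set. There $|\Gamma_j^\pm|\le\Gamma_0$, because by Lemma 4.2 these numbers are matrix elements, between unit vectors, of bounded operators that depend continuously on $\xi$. (That lemma is an identity involving only the carrier, and does not use the present one.) With $w_j=2-\operatorname{sgn}(g_j)\zeta/\alpha$, the form (2.5) is at most $(12\Gamma_0-g_0/\alpha)|a|^2$. It is negative definite for small $\alpha$. ∎

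**Proof of Theorem 1.2.** a) Let $n=1$ and suppose that
$$
c>c_2(0),\qquad \operatorname{sgn}(\omega_1'(k)-c)=\operatorname{sgn}(k_0-|k|)\quad\text{for all }k. \tag{2.7}
$$
Then (H2) holds, and (H1) follows from $c_m(jk_0)<c_1(k_0)$. The only comoving points are $\pm\xi_0$, so (H3) holds as well.

The points with $g\ge0$ are $\xi=(k,\omega_1(k))$ with $0<|k|\le k_0$. If $k\ne-k_0$, the phase speed of $\xi+\xi_0$ is the mean of $\omega_1'$ over $(-k,k_0)$, which exceeds $c_2(0)$. So $\xi+\xi_0$ could only lie on the first branch. This is impossible, since $\omega_1$ is odd and, by (2.2), strictly subadditive on $(0,\infty)$. By symmetry $\xi-\xi_0\notin\Sigma_r$ too. Hence $g<0$ on every chain, and $\alpha_*=\infty$ by Lemma 2.1 a).

By (2.2), $\omega_1'(k)=c_1(0)-ak^2+O(k^4)$ with $a>0$. Thus $\omega_1'$ decreases strictly on some interval $[0,k_1]$, and $\omega_1'\le c_1(k_1)<c_1(0)$ beyond it. This gives (2.7) for small $k_0$. In the Boussinesq case with $N=1$ we have $\omega_m=k(k^2+m^2)^{-1/2}$. Then (2.7) means $(1+k_0^2)^{-3/2}>1/2$, which is the stated range.

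b) The equations $c_m(jk_0)=c_n(k_0)$ and $\omega_n'(k_0)=c_m(0)$ are analytic in $k_0$, and none holds identically. So (H1) and (H2) fail only on a countable set.

Let $K_m:(0,c_m(0))\to(0,\infty)$ be the analytic inverse of $\omega_m'$, and put $\omega_0\equiv0$. If (H3) fails, then
$$
\omega_l\big(K_n(c)\pm K_m(c)\big)=\omega_n(K_n(c))\pm\omega_m(K_m(c))
$$
for some $l\in\mathbb Z$, some positive $m\ne n$ and one of the signs. It suffices to show that no such equation holds identically in $c$. If one did, differentiation would give
$$
\big(\omega_l'(K_n\pm K_m)-c\big)(K_n'\pm K_m')=0 .
$$
If $K_n\pm K_m$ is a constant $k_1$, then $\omega_n'(k)=\omega_m'(k_1-k)$ on $\mathbb R$ by analyticity. This is false, since the maxima $c_n(0)$ and $c_m(0)$ differ. Otherwise $l\ge1$ and $|K_n\pm K_m|=K_l$ for small $c$. Letting $c\to0$ then gives $\omega_\infty=|\omega_\infty\pm\omega_\infty|$, which is also false.

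Finally, if $N^2/\rho_0$ is constant, then $\omega_m=\omega_\infty k(k^2+m^2+\mu^2\omega_\infty^4/4)^{-1/2}$, so $\omega_m''<0$ on $(0,\infty)$. ∎

## 3 The construction of the NLS approximation

In this section we assume (H1) and (H2). We use finite sums $\sum_jU_j(X,\tau,z)e^{ij\theta}$ with $U_{-j}=\bar U_j$, whose profiles vanish on the walls. On the $j$-th harmonic, $\partial_x$ acts as $ijk_0+\varepsilon\partial_X$, and $\partial_t$ acts as $-ij\lambda_0-\varepsilon c\partial_X+\varepsilon^2\partial_\tau$. We denote the harmonics of the residual $\mathcal G$ by $G_j$.

On the zeroth harmonic,
$$
\mathcal P=\varepsilon\mathcal M(0)(\varepsilon\partial_\tau+\mathsf C\partial_X)+O(\varepsilon^3),\qquad \mathsf C=\mathsf C_0-c,\quad \mathsf C_0=\mathcal M(0)^{-1}J. \tag{3.1}
$$
Let $\mathcal H^p=(H^{p+1}\cap H^1_0)(0,\pi)\times H^p(0,\pi)$. The operator $\mathsf C_0$ is self-adjoint on $\mathcal H^0$ for the product $(\mathcal M(0)\cdot,\cdot)$, and maps $\mathcal H^{p}$ into $\mathcal H^{p+1}$. By (H2), $\mathsf C$ is invertible on each $\mathcal H^p$. The identity $e^{ir\mathsf C_0}=1+i\mathsf C_0\int_0^re^{ir'\mathsf C_0}dr'$ gives, by induction on $p$,
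$$
\|e^{ir\mathsf C}\|_{\mathcal H^p\to\mathcal H^p}\lesssim\langle r\rangle^p. \tag{3.2}
$$

At high order the packet may emit long waves, which spread over $|X|\lesssim\varepsilon^{-1}$. We therefore use two classes of $\varepsilon$-dependent profiles on $0\le\tau\le\tau_0$:

- $F\in\mathcal S$ if all $(X,\tau,z)$-derivatives of $F$ are $O(\langle X\rangle^{-r})$ for every $r$;
- $F\in\mathcal W$ if they are all $O(\langle\varepsilon X\rangle^{-r})$ for every $r$.

Then $\mathcal W$ is an algebra and $\mathcal S$ is an ideal in it.

**Lemma 3.1.** *If $F\in\mathcal S+\varepsilon\mathcal W$ vanishes on the walls, then $(\varepsilon\partial_\tau+\mathsf C\partial_X)Z=F$ has a solution $Z\in\mathcal W$ that vanishes on the walls.*

**Proof.** Extend $F$ within its class to $\tau\ge-1$ so that it vanishes near $\tau=-1$. With $Y=\varepsilon X$ and $G=F/\varepsilon$, the equation reads $(\partial_\tau+\mathsf C\partial_Y)Z=G$. Let $Z$ be the solution with zero data at $\tau=-1$. Its boundary values vanish because those of $\mathsf C_0Z$ and $G$ do.

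Put $I=(1+\partial_Y)^{-1}$ and $E=1-\mathsf C^{-1}\partial_\tau$. These operators preserve $\mathcal W$, and so does $\partial_YI=1-I$. Moreover,
$$
IG=\int_{-\infty}^Xe^{-\varepsilon(X-X')}F(X')\,dX'\in\mathcal W .
$$
Since $\partial_\tau+\mathsf C\partial_Y=\mathsf C(1+\partial_Y)(1-IE)$, we have for every $r\ge1$
$$
Z=\sum_{l<r}(IE)^l\mathsf C^{-1}IG+\int_{-1}^\tau e^{-(\tau-\tau')\mathsf C\partial_Y}(IE)^rG(\tau')\,d\tau' .
$$
The sum lies in $\mathcal W$, and $\partial_Y^j(IE)^rG\in\mathcal W$ for $j<r$. Take the Fourier transform in $Y$, with dual variable $\eta$. By (3.2), the integrand and all its $\eta$-derivatives are $O(\langle\eta\rangle^{p-r+1})$ in $\mathcal H^p$. With $r=p+3$, the integral therefore decays faster than any power of $\langle Y\rangle$ in $\mathcal H^p$, uniformly in $\varepsilon$. The $X$- and $\tau$-derivatives of $Z$ solve equations of the same kind. ∎

We now derive (1.3). For a scalar profile $B$ set
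$$
\Psi[B]=\Big(\varepsilon\big(B\Phi-i\varepsilon B_X\,\partial_k\Phi_n(k_0)\big)e^{i\theta}+\varepsilon^2B^2h_2e^{2i\theta}+\mathrm{c.c.}\Big)+\varepsilon^2|B|^2h_0 .
$$
The real vector $h_2=-\frac12P(2\xi_0)^{-1}Q_+(\xi_0)\Phi$ removes the term of order $\varepsilon^2$ in $G_2$. By (2.3), $G_0$ has no term of that order. By (S1), the nonlinear contribution to $G_0$ at order $\varepsilon^3$ is $(B_X\bar B+B\bar B_X)F(z)$ with $F$ real. It is removed by $h_0=-\mathsf C^{-1}\mathcal M(0)^{-1}F$. By (S2), $h_0$ and $h_2$ vanish on the walls.

For $G_1$ we expand the identity $P(\xi)\Phi_n(k)=i(\omega_n(k)-\lambda)\mathcal M(k)\Phi_n(k)$ at $\xi_0$. The nonlinear term of order $\varepsilon^3$ is a multiple of $|B|^2B$, with a purely imaginary coefficient by (S1). So the residual of $\Psi[B]$, which is a polynomial in $\varepsilon$ and the derivatives of $B$ and $\bar B$, satisfies
$$
\begin{gathered}
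G_j=O(\varepsilon^3)\ \ (j\ne0),\qquad G_0=O(\varepsilon^4),\\
(G_1,\Phi)=\varepsilon^3\big(B_\tau-\tfrac i2\omega_n''(k_0)B_{XX}-i\nu|B|^2B\big)+O(\varepsilon^4).
\end{gathered}\tag{3.3}
$$
This defines $\nu\in\mathbb R$.

**Proposition 3.2.** *Let $A\in C^\infty([0,\tau_0],\mathscr S(\mathbb R))$ solve (1.3), and let $M>0$. There is a finite sum*
$$
U^a=\varepsilon\Psi_{NLS}+\varepsilon^2\sum_jU_je^{ij\theta}+\varepsilon^3Z,\qquad U_j\in\mathcal S,\quad Z\in\mathcal W, \tag{3.4}
$$
*which vanishes on the walls and solves (1.1), for a suitable pressure, up to a residual of size $O(\varepsilon^M)$ in every $H^s(\mathbb S)$. Moreover, $\|U^a-\varepsilon\Psi_{NLS}\|_s\lesssim\varepsilon^{3/2}$.*

**Proof.** For each $l\ge3$ we find an approximation $\Psi[B]+\varepsilon^3\sum_jZ_je^{ij\theta}$, with $B\in A+\varepsilon\mathcal S$, $Z_0\in\mathcal W$ and $Z_j\in\mathcal S$ for $j\ne0$, such that
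$$
G_j\in\varepsilon^l\mathcal S\ \ (j\ne0),\qquad (G_1,\Phi)\in\varepsilon^{l+1}\mathcal S,\qquad G_0\in\varepsilon^{l+1}(\mathcal S+\varepsilon\mathcal W). \tag{3.5}
$$
For $l=3$ take $\Psi[A]$. We pass from $l$ to $l+1$ in three steps. Each preserves the boundary condition, by (S2).

1. Invert $P(j\xi_0)$ to cancel $G_j$ for $|j|\ge2$, and to cancel $G_{\pm1}-(G_{\pm1},\Phi)\mathcal M(k_0)\Phi$. The corrections lie in $\varepsilon^l\mathcal S$. Afterwards $G_j\in\varepsilon^{l+1}\mathcal S$ for $j\ne0$, and the class of $G_0$ is unchanged.

2. By (3.1) and Lemma 3.1, add a zeroth harmonic in $\varepsilon^l\mathcal W$ whose linear contribution cancels $G_0$ modulo $\varepsilon^{l+3}\mathcal W$. Its nonlinear contributions lie in $\varepsilon^{l+1}\mathcal S$ for $j\ne0$, and in $\varepsilon^{l+2}\mathcal S+\varepsilon^{l+3}\mathcal W$ for $j=0$.

3. Replace $B$ by $B+\varepsilon^{l-2}B_1$. Here $B_1\in\mathcal S$ solves the linearization of (1.3) at $A$, with zero data and source $-\varepsilon^{-l-1}(G_1,\Phi)$. By (3.3) this achieves $(G_1,\Phi)\in\varepsilon^{l+2}\mathcal S$. It changes $G_j$ by $\varepsilon^{l+1}\mathcal S$ for $j\neq0$, and $G_0$ by $\varepsilon^{l+2}\mathcal S$. The cross terms with $\varepsilon^3Z_j$ lie in $\varepsilon^{l+2}\mathcal S$.

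This proves (3.5) for all $l$. As functions of $x$, elements of $\mathcal S$ and $\mathcal W$ have Sobolev norms $O(\varepsilon^{-1/2})$ and $O(\varepsilon^{-1})$, respectively. Any $l\ge M+1$ therefore suffices. The first component $\mathcal G_1$ of the residual corresponds to the force $(\int_0^z\mathcal G_1\,dz,0)$ in the momentum equation. ∎

## 4 The estimates for the error

### 4.1 The structure of the error equation

We work under the assumptions of Theorem 1.1. Extend the profiles in (3.4) to $\tau\in\mathbb R$ with compact support in $\tau$, keeping their classes, their boundary values and the bound $\sup_\tau\|A\|_{L^1}<\alpha_*$. For a small fixed $\eta>0$ define
$$
\sigma=\big(|A|^2+\eta^2\langle X\rangle^{-4}\big)^{1/4},\qquad \zeta(X,\tau)=\int_{-\infty}^X\sigma^2\,dX' .
$$
Then $|A|\le\sigma^2$ and $0\le\zeta\le\alpha$ for some $\alpha<\alpha_*$. The function $\sigma$ is comparable to $\langle X\rangle^{-1}$, and all its derivatives are $O(\sigma)$.

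Write $R=U-U^a=(\psi,\beta)$ and $v=\nabla^\perp\psi$, and let $q$ be the error in the pressure. Put $\rho^a=\rho_0-\mu b^a$, $\mathbb D^a=\partial_t+u^a\cdot\nabla$ and $\mathbb D=\mathbb D^a+v\cdot\nabla$. Then
$$
\begin{aligned}
\rho^a(\mathbb D^av+v\cdot\nabla u^a)-\mu\beta\,\mathbb D^au^a+\nabla q-\beta e_z&=f_1,\\
N^{-2}(\mathbb D^a\beta+v\cdot\nabla b^a)+v_2&=f_2,
\end{aligned}\tag{4.1}
$$
where, with $\mathrm{Res}$ denoting the residual of $U^a$,
$$
f=-\mathrm{Res}+\big(\mu\beta(\mathbb Dv+v\cdot\nabla u^a)-\rho^av\cdot\nabla v,\ -N^{-2}v\cdot\nabla\beta\big). \tag{4.2}
$$

To remove the vertical transport, define $y(t,x,z)$ by $\int_z^yN^2=b^a$. Since $b^a$ is small and vanishes on the walls, $z\mapsto y$ is a diffeomorphism of $[0,\pi]$. In the variables $(t,x,y)$,
$$
\mathbb D^a=\partial_t+u_1^a\partial_x+(\mathbb D^ay)\partial_y,\qquad N^2(y)\,\mathbb D^ay=\mathbb D^ab^a+N^2(z)u_2^a .
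$$
Thus $\mathbb D^ay=O(\varepsilon^M)$ for $0\le\tau\le\tau_0$. We move the terms containing $(\mathbb D^ay)\partial_y$ into $f$. Their $L^2$-norm is $O(\varepsilon^M\|R\|_1)$.

Let $\mathcal E=H^1_0(\mathbb S)\times L^2(\mathbb S)$ and $\underline R=(\psi_x,\psi_y,\beta)$ in the new variables. Test (4.1) with $(\nabla^\perp\Theta_1,\Theta_2)$, where $\Theta\in\mathcal E$, and change variables. The result is
$$
\langle\mathcal PR,\Theta\rangle+\langle\mathbf V\underline R,\underline\Theta\rangle=\langle f,\Theta\rangle,\qquad \mathbf V=V^t\partial_t+V^x\partial_x+V^0, \tag{4.3}
$$
where $\mathcal P$ now acts in $(t,x,y)$ and the $V^i$ are real $3\times3$ matrices.

The matrices $V^t$ and $V^x$ are symmetric. Indeed, the old gradient equals $\mathsf T\nabla_{x,y}$ with $\mathsf T=\begin{pmatrix}1&y_x\\0&y_z\end{pmatrix}$. So the total coefficient of $\partial_t+u_1^a\partial_x$ is $y_z^{-1}\operatorname{diag}(\rho^a\mathsf T^{\top}\mathsf T,N^{-2}(z))$. By (3.4),
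$$
V^i=\varepsilon\sum_\pm A_\pm e^{\pm i\theta}V^i_\pm(y)+O(\varepsilon^2\sigma^2+\varepsilon^{5/2}),\qquad A_+=A,\quad A_-=\bar A. \tag{4.4}
$$
The derivatives of the remainder obey the same bound. The matrices $V_\pm^i$ depend only on the carrier.

The central estimate is the following.

**Proposition 4.1.** *For small $\varepsilon$ and $t_1\le\tau_0\varepsilon^{-2}$, every solution $R\in C([0,t_1],\mathcal E)$ of (4.3) satisfies*
$$
\int_0^{t_1}\|R\|_0^2\,dt\lesssim\varepsilon^{-5}\Big(\|R(0)\|_0^2+\int_0^{t_1}\|f\|_{\mathcal E^*}^2\,dt\Big).
$$

### 4.2 The localized energy identities

Equation (4.3) is a symmetric hyperbolic system in $(t,x)$ with values in a Hilbert space. Friedrichs' method solves its Cauchy problem in $\mathcal E$ in both time directions. Continue $R$ beyond $[0,t_1]$ with zero source, and cut it off on $[-1,0]$. This adds a source of size $O(\|R(0)\|_0)$. For large $t$ we have $\mathbf V=0$, so $R$ stays bounded.

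Now multiply $R$ and $f$ by $e^{-\gamma t}$, where $\gamma=K\varepsilon^2$, and keep their names. The constant $K$ will be chosen at the end. We assume $K\varepsilon^{1/2}\le1$, so that $\gamma V^t$ can be included in the remainder of $V^0$ in (4.4). **All implicit constants in Sections 4.2 and 4.3 are independent of $K$.** Norms $\|\cdot\|$ and products $\langle\cdot,\cdot\rangle$ now include integration over $t\in\mathbb R$. By Friedrichs' commutator lemma we may assume that all $(t,x)$-derivatives of $R$ lie in $L^2(\mathbb R,\mathcal E)$.

Identify $H=\mathcal H^0$ with its dual through $(\mathcal M(0)\cdot,\cdot)$. Then $\mathcal M(k)$ and $J$ become bounded self-adjoint operators on $H$. Put
$$
S(k)=\mathcal M(k)^{1/2},\qquad C(k)=S(k)^{-1}JS(k)^{-1},\qquad \Omega(k)=kC(k),\qquad Y=S(D_x)R .
$$
The operators $C(k)$ are compact, self-adjoint and smooth in $k$. Their eigenvalues are the $c_m(k)$, with orthonormal eigenvectors $S(k)\Phi_m(k)$. Write $\underline R=E(D_x)Y$, where $E(k):H\to L^2(0,\pi)^3$ is smooth and uniformly bounded above and below. Equation (4.3) becomes
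$$
LY+E(D_x)^*\mathbf VE(D_x)Y=F,\qquad L=\partial_t+\gamma+i\Omega(D_x), \tag{4.5}
$$
with $\|F\|\lesssim\|f\|_{L^2(\mathbb R,\mathcal E^*)}$. Set
$$
\mathfrak e=\varepsilon\|Y\|+\varepsilon^{-3/2}\|F\| .
$$
We shall prove that, for all large $K$,
$$
\gamma\|Y\|^2\lesssim\mathfrak e^2 . \tag{4.6}
$$
Fixing $K$ large then gives $\|Y\|\lesssim\varepsilon^{-5/2}\|F\|$. Since $e^{\gamma t_1}\le e^{K\tau_0}$, this implies Proposition 4.1.

The leading part of the coupling in (4.5) has the symbols
$$
B_\pm(\xi)=E(k\pm k_0)^*\big(-i\lambda V_\pm^t+ikV_\pm^x+V_\pm^0\big)E(k).
$$
Unlike $Q_\pm(\xi)$, they are bounded on $H$.

**Lemma 4.2.** *Let $U,\Theta\in H$ be smooth, with $P(\xi)U=0$ and $P(\xi\pm\xi_0)\Theta=0$. Then*
$$
\big(B_\pm(\xi)S(k)U,\,S(k\pm k_0)\Theta\big)_H=(Q_\pm(\xi)U,\Theta).
$$
*In particular, $B_\mp(\pm\xi_0)S(k_0)\Phi=0$.*

**Proof.** We have $y=z+\varepsilon\sum_\pm A_\pm e^{\pm i\theta}y_1(z)+O(\varepsilon^2)$, where $y_1=\varphi_n/c_n$ vanishes on the walls, and $\mathbb D^ay=O(\varepsilon^2)$. The form in (4.3) arises from that of $\mathcal P+\mathcal N'(U^a)$ by composing both arguments with $y$. Comparing terms of order $\varepsilon$ shows that the left-hand side above equals
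$$
(Q_\pm(\xi)U,\Theta)+\big(P(\xi\pm\xi_0)(y_1U_z),\Theta\big)+\big(P(\xi)U,y_1\Theta_z\big).
$$
The last two terms vanish, because $P$ is skew-symmetric. The final assertion follows from (2.3) and $P(0)=0$. ∎

We need five tools.

*Commutators.* An operator-valued symbol $m\in C_c^\infty(\mathbb R^2)$ has a rapidly decreasing kernel. Young's inequality gives, in operator norm,
$$
\|\sigma^{\mp1}m(D)\sigma^{\pm1}\|\lesssim1,\qquad \|[m(D),h]\|\lesssim\varepsilon,\qquad \|\sigma^{-1}[m(D),A_\pm]\|\lesssim\varepsilon, \tag{4.7}
$$
for every scalar function $h(X,\tau)$ with bounded gradient. Smooth symbols acting on functions of bounded frequency support are tacitly cut off.

*Freezing.* Let $Z$ have frequency support in the ball of radius $r\le1$ around $\xi_*$. Commuting $\sigma$ with a cut-off version of $m-m(\xi_*)$ gives
$$
\|\sigma(m(D)-m(\xi_*))Z\|\le Cr\|\sigma Z\|+C_r\varepsilon\|Z\|, \tag{4.8}
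$$
with $C$ independent of $r$.

*Non-resonant components.* Multiplication by $V^i$ has norm $O(\varepsilon)$ on $H_x^{-1}$, so (4.5) yields
$$
\|\langle D_x\rangle^{-1}LY\|\lesssim\|F\|+\varepsilon\|Y\|+\varepsilon\|\langle D_x\rangle^{-1}Y_t\| .
$$
Since $\|\Omega(k)\|\le\omega_\infty$, the last term can be absorbed. Therefore
$$
\|\langle D_x\rangle^{-1}(\partial_t+i\Omega(D_x))Y\|\lesssim\mathfrak e . \tag{4.9}
$$
In particular, any spectral component of $Y$ on which $k$ is bounded and $\Omega(k)-\lambda$ is uniformly invertible is $O(\mathfrak e)$.

*The localized equation.* Call a function *negligible* if it has the form
$$
\sigma F_1+F_2,\qquad \|F_1\|\lesssim\varepsilon\mathfrak e,\quad \|F_2\|\lesssim\varepsilon^{3/2}\mathfrak e .
$$
By (4.7), multipliers with symbols in $C_c^\infty$ preserve this property. For $\chi\in C_c^\infty(\mathbb R^2)$ put $Y_j=\chi(D-j\xi_0)Y$. Then
$$
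LY_j+\varepsilon\sum_\pm A_\pm e^{\pm i\theta}B_\pm(D)Y_{j\mp1}\quad\text{is negligible.} \tag{4.10}
$$
To see this, write $V^i\partial_i=\partial_iV^i-(\partial_iV^i)$ and absorb the outer derivative into the cutoff. Then insert (4.4), and use (4.7) and $m(D)e^{\pm i\theta}=e^{\pm i\theta}m(D\pm\xi_0)$.

*The weighted identity.* Let $w(X,\tau)$ be real and bounded with bounded derivatives, and let $Z$ have frequency support in a fixed ball. Taylor expansion gives $[\Omega(D_x),w]=-i\varepsilon w_X\Omega'(D_x)+O(\varepsilon^2)$. Also $w_t=-\varepsilon cw_X+O(\varepsilon^2)$. Hence
$$
\operatorname{Re}\langle LZ,wZ\rangle=\gamma\langle wZ,Z\rangle-\frac\varepsilon2\operatorname{Re}\big\langle w_X(\Omega'(D_x)-c)Z,Z\big\rangle+O(\varepsilon^2\|Z\|^2). \tag{4.11}
$$

### 4.3 The estimates in the energy norm

We treat in turn the frequencies outside $\mathbb Z\xi_0$, those in $\mathbb Z\xi_0$, and the high frequencies.

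**Lemma 4.3.** *For each $\xi_*\notin\mathbb Z\xi_0$ there is $\chi\in C_c^\infty$, equal to $1$ near $\xi_*$, such that $\gamma\|\chi(D)Y\|^2\lesssim\mathfrak e^2$. If $\xi_*$ is not comoving, then also $\varepsilon\|\sigma\chi(D)Y\|^2\lesssim\mathfrak e^2$.*

**Proof.** For $\xi_*\notin\Sigma$ use (4.9). Otherwise consider the points $\xi^j=(k^j,\lambda^j)=\xi_*+j\xi_0$. The set $I=\{j:\xi^j\in\Sigma\}$ is finite. The corresponding points form chains, single points of $\Sigma_r$, and at most one point on the line $\lambda=0$, at which $k^j\ne0$. We assign a projection and a weight to each.

- If $\xi^j\in\Sigma_r$, let $\Pi_j(k)$ be the eigenprojection of its branch. On each chain take weights $w_j(\zeta)$ for which (2.5) is negative definite on $[0,\alpha]$. At a single point take $w_j=e^{-\operatorname{sgn}(g_j)\zeta}$.
- If $\lambda^j=0$, let $\Pi_j(k)$ project onto the orthogonal complement of the modes with $|m|\le m_0$. Put $g_j=-c$ and $w_j=e^\zeta$.
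- If $j\notin I$, let $\Pi_j=0$.

By (H3), a comoving point has $w_j=1$ and no neighbour in $I$. Let $I'\subset I$ be the set of the other indices.

Let $\chi$ be supported in a ball of radius $r$ around $\xi_*$, and put $Z_j=\Pi_j(D_x)Y_j$. If $r$ is small, depending on $m_0$, then (4.9) gives $\|Y_j-Z_j\|\lesssim\mathfrak e$ for all $j$ in or adjacent to $I$. Apply $\Pi_j(D_x)$ to (4.10), pair with $w_jZ_j$, and use (4.7) and (4.11). Summation over $j$ gives
$$
\gamma\sum_{j\in I}\langle w_jZ_j,Z_j\rangle+\varepsilon\mathcal Q=O(\mathfrak e^2),
$$
where
$$
\mathcal Q=\operatorname{Re}\sum_{j\in I'}\Big(-\tfrac12\big\langle\sigma^2w_j'(\Omega'(D_x)-c)Z_j,Z_j\big\rangle+\sum_\pm\big\langle A_\pm e^{\pm i\theta}B_\pm(D)Z_{j\mp1},w_jZ_j\big\rangle\Big).
$$
Put $\mathcal Z=\sum_{I'}\|\sigma Z_j\|^2$. By (4.8) and $|A|\le\sigma^2$, we may freeze all symbols at the points $\xi^j$ and replace $Z_j$ by $\Pi_j(k^j)Z_j$. This changes $\mathcal Q$ and $\mathcal Z$ by at most $C_{m_0}r\mathcal Z+C_{m_0,r}\varepsilon\|Y\|^2$.

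At a point of $\Sigma_r$ write $\Pi_j(k^j)Z_j=a_jS(k^j)\Phi^j$. There $\Pi_j(\Omega'-c)\Pi_j=g_j\Pi_j$. By Lemma 4.2, two neighbours in a chain contribute the integral of
$$
\operatorname{Re}\big(iAe^{i\theta}a_j\bar a_{j+1}\big)\,\big(\Gamma_j^+w_{j+1}-\Gamma_j^-w_j\big).
$$
Thus a chain contributes at least $-\frac12\int\sigma^2\mathfrak q(|a|)$, where $\mathfrak q$ is the form (2.5). A single point of $\Sigma_r$ contributes $\frac12\int\sigma^2|g_j|w_j|a_j|^2$.

At the point with $\lambda^j=0$, the projection $\Pi_j(k^j)$ tends strongly to zero as $m_0\to\infty$. The operator $\Omega'(k^j)$ is compact, and the neighbouring projections have finite rank. Hence $\Pi_j\Omega'\Pi_j$ and the couplings to both neighbours tend to zero in norm. This point therefore contributes $\frac c2\int\sigma^2w_j|\Pi_j(k^j)Z_j|_H^2$, up to an arbitrarily small multiple of $\mathcal Z$.

Choose first $m_0$ large and then $r$ small. We obtain $\mathcal Q\ge C^{-1}\mathcal Z-C\varepsilon\|Y\|^2$, and the term $j=0$ gives the lemma. ∎

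**Lemma 4.4.** *For large $K$, the conclusion of Lemma 4.3 also holds for $\xi_*\in\mathbb Z\xi_0$.*

**Proof.** By (H1) and (4.9), only $0$ and $\pm\xi_0$ need attention. Let $\chi$ be supported in a small ball around $0$. Then $Y_{\pm2}=O(\mathfrak e)$. Also $Y_{\pm1}=e^{\pm i\theta}Z_\pm+O(\mathfrak e)$, where $Z_\pm=e^{\mp i\theta}\Pi(D_x)Y_{\pm1}$ and $\Pi$ is the eigenprojection of the branch $n$.

Write $\omega_n(k\pm k_0)\mp\lambda_0=kc_\pm(k)$, so that $c_\pm(0)=c$. By (4.9),
$$
\big(\partial_t+iD_xc_\pm(D_x)\big)Z_\pm=O(\mathfrak e). \tag{4.12}
$$
Since $B_\mp$ is affine in $\lambda$, we may use (4.12) to replace $\lambda$ by $\omega_n(k)$ in (4.10). It follows that
$$
LY_0+\varepsilon\sum_\pm A_\mp h_\pm(D_x)Z_\pm
$$
is negligible, where
$$
h_\pm(k)=B_\mp\big(k\pm k_0,\omega_n(k\pm k_0)\big)\Pi(k\pm k_0).
$$
Lemma 4.2 gives $h_\pm(0)=0$. By (H2), the symbols
$$
n_\pm(k)=\big(C(k)-c_\pm(k)\big)^{-1}\frac{h_\pm(k)}{ik}
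$$
are therefore smooth near $k=0$. By (4.12), $Ln_\pm(D_x)Z_\pm=h_\pm(D_x)Z_\pm+O(\mathfrak e)$.

Let $\tilde\chi$ equal $1$ on $\operatorname{supp}\chi$ and be supported in the ball of radius $r$ around $0$. Define
$$
\tilde Y=Y_0+\varepsilon\sum_\pm\tilde\chi(D)\big(A_\mp n_\pm(D_x)Z_\pm\big).
$$
Commuting $L\tilde\chi(D)$ with $A_\mp$ by (4.7) shows that $L\tilde Y$ is negligible.

Let $\Pi^+(k)$ and $\Pi^-(k)$ be the spectral projections of $C(k)$ for $(c,\infty)$ and $(-\infty,c)$. By (H2) they are smooth near $k=0$. Since $\Omega'(0)=C(0)$, the operator $\pm(\Omega'(0)-c)$ is positive definite on the range of $\Pi^\pm(0)$. Apply (4.11) to $\Pi^\pm(D_x)\tilde Y$ with $w=e^{\mp\zeta}$, and freeze by (4.8) with $r$ small. This gives
$$
\gamma\|\tilde Y\|^2+\varepsilon\|\sigma\tilde Y\|^2\lesssim\varepsilon\mathfrak e\|\sigma\tilde Y\|+\varepsilon^{3/2}\mathfrak e\|\tilde Y\|+\varepsilon^2\|\tilde Y\|^2 .
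$$
For large $K$, the left-hand side is consequently $O(\varepsilon\mathfrak e^2)$. Since $\tilde Y-Y_0=O(\mathfrak e)$, we obtain
$$
\gamma\|Y_0\|^2+\|\sigma Y_0\|^2\lesssim\mathfrak e^2 .
$$
Inside the packet, the long waves are thus as small as non-resonant components. Finally, pairing (4.10) with $Y_{\pm1}$ gives
$$
\gamma\|Y_{\pm1}\|^2\lesssim\varepsilon\|Y\|\big(\|\sigma Y_0\|+\|Y_{\pm2}\|+\mathfrak e\big)\lesssim\mathfrak e^2 .\qquad∎
$$

A partition of unity and (4.7) now give, for every operator-valued $m\in C_c^\infty(\mathbb R^2)$,
$$
\begin{aligned}
&\gamma\|m(D)Y\|^2\lesssim\mathfrak e^2,\\
&\varepsilon\|\sigma m(D)Y\|^2\lesssim\mathfrak e^2\quad\text{if }\operatorname{supp}m\text{ contains no comoving point.}
\end{aligned}\tag{4.13}
$$

**Lemma 4.5.** *Let $\chi\in C_c^\infty$ be real, even and equal to $1$ for $|\xi|\le\ell$. If $\ell$ is large, then $\gamma\|(1-\chi(D))Y\|^2\lesssim\mathfrak e^2$.*

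**Proof.** Put $R'=(1-\chi(D))R=(\psi',\beta')$ and $Y'=(1-\chi(D))Y$. Let $w=e^{\Lambda\zeta}$ and $\varsigma=\sigma\sqrt w$, so that $w_x=\varepsilon\Lambda\varsigma^2$. We test the equation for $R'$ with $wR'$. Constants denoted by $C_0$ are independent of $\Lambda$ and $\ell$.

*The stream function.* The first component of (4.9) gives $\psi'_t=-\mathcal L^{-1}\beta'_x+O(\mathfrak e)$ in $L^2$. For $\ell>2\omega_\infty+2$, the part of $R'$ with $|k|\le\ell/2$ is $O(\mathfrak e)$, again by (4.9). Up to $O(\mathfrak e)$, the functions $\psi'$ and $\psi'_t$ are therefore obtained from $\psi'_x$ and $\beta'$ by the multipliers $(ik)^{-1}$ and $-ik\mathcal L(k)^{-1}$, smoothly cut off to $|k|\ge\ell/4$.

On $L^2(0,\pi)$ these symbols are Lipschitz in $k$ and bounded by $C_0/\ell$. Their commutators with $\varsigma$ are $O(\varepsilon)$, because the Fourier transform of $\varsigma_x$ in $x$ has $L^1$-norm $O(\varepsilon)$. Hence
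$$
\|\varsigma\psi'\|+\|\varsigma\psi'_t\|\le C_0\ell^{-1}\|\varsigma\underline R'\|+O(\mathfrak e),\qquad \|\psi'_t\|\lesssim\|Y\|+\mathfrak e. \tag{4.14}
$$

*The unperturbed part.* Integration by parts gives
$$
\langle\mathcal PR',wR'\rangle=\frac c2\int w_x\big(\rho_0|\nabla\psi'|^2+N^{-2}\beta'^2\big)-\int w_x\big(\rho_0\psi'_x\psi'_t+\beta'\psi'\big)+O(\mathfrak e^2).
$$
By (4.14), for large $\ell$ this is at least $C_0^{-1}\varepsilon\Lambda\|\varsigma\underline R'\|^2-C\mathfrak e^2$. Also $\gamma\langle\mathcal MR',wR'\rangle\ge\gamma\|Y'\|^2-C\mathfrak e^2$.

*The perturbation.* We have $\underline{wR'}=w\underline R'+(w_x\psi',0,0)$. In the pairing of $\mathbf V\underline R'$ with $w\underline R'$, integrate by parts using the symmetry of $V^t$ and $V^x$. By (4.4) the result is bounded by $C_0\varepsilon\|\varsigma\underline R'\|^2+C\mathfrak e^2$. In the pairing with $(w_x\psi',0,0)$, move the derivative off $\underline R'$. By (4.14) this term is $O(\mathfrak e^2)$.

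*The commutator.* The computation that gave (4.10) shows that
$$
[\chi(D),\mathbf V]\underline R=\varepsilon\sum_\pm A_\pm e^{\pm i\theta}m_\pm(D)Y+O(\varepsilon\mathfrak e),
$$
where $m_\pm\in C_c^\infty$ contains the factor $\chi(\xi\pm\xi_0)-\chi(\xi)$. For large $\ell$ its support contains no comoving point. By (4.13), the commutator contributes $O(\varepsilon^{1/2}\mathfrak e\|\varsigma\underline R'\|+\mathfrak e^2)$.

The source contributes $O(\|F\|\|Y\|)=O(\mathfrak e^2)$. Choosing $\Lambda$ large in terms of $C_0$ proves the lemma. ∎

Lemma 4.5 and (4.13) give (4.6). This proves Proposition 4.1.

### 4.4 The estimates for the derivatives

We return to the coordinates $(x,z)$ and to norms at a fixed time. Put $\delta=\varepsilon^2$ and
$$
T_1=\delta\partial_x,\qquad T_2=\delta\sin z\,\partial_z,\qquad T_3=\delta^2\partial_z,\qquad |h|_s^2=\sum_{|\iota|\le s}\|T^\iota h\|_{L^2}^2,
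$$
where $T^\iota=T_1^{\iota_1}T_2^{\iota_2}T_3^{\iota_3}$. We write $|R|_s=|(v,\beta)|_s$. Clearly $\delta^{2s}\|h\|_{H^s}\lesssim|h|_s\lesssim\|h\|_{H^s}$. Commuting $T^\iota$ with a smooth function gains a factor $\delta$. So does commuting it with $\partial_z$ or with $T_i$, since $[\partial_z,T_2]=\delta\cos z\,\partial_z$.

**Lemma 4.6.** *Let $h\in H^s$ be divergence free and tangent to the walls, let $\nabla q\in H^s$, and let $w$ be bounded in $W^{1,\infty}$. For $1\le|\iota|\le s$,*
$$
\Big|\int w\,T^\iota h\cdot T^\iota\nabla q\Big|\lesssim\delta\,|h|_s\,|\nabla q|_s .
$$

**Proof.** If $\iota_3\ge1$, use $T_3h_2=-\delta T_1h_1$ and $T_3q_x=\delta T_1q_z$.

If $\iota_3=0$, then $T^\iota q$ and $T^\iota\nabla q-\nabla T^\iota q$ are $O(\delta|\nabla q|_s)$ in $L^2$. The field $T^\iota h$ is tangent to the walls. Its divergence $[\partial_z,T^\iota]h_2$ is $O(|h|_s)$, because $\delta\partial_zh_2=-T_1h_1$. One integration by parts finishes the proof. ∎

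**Lemma 4.7.** *Suppose that $\|R\|_s\le\delta^{2s+1}$ on $[0,t_1]$, where $t_1\le\tau_0\varepsilon^{-2}$. Then, on this interval, $\|f\|_{L^2}\lesssim\varepsilon^M+\|R\|_s^2$ and*
$$
|R(t)|_s^2\lesssim\|R(0)\|_s^2+\varepsilon^{2M-4}+\varepsilon^{-2}\int_0^t\|R\|_0^2\,dt' . \tag{4.15}
$$

**Proof.** Dividing the momentum equation by the full density, we write the error equations as
$$
\mathbb Dv+\frac{\nabla q-\beta e_z}{\rho^a}=\mathcal B_1(v,\beta)+G_1,\qquad \mathbb D\beta+N^2v_2=\mathcal B_2(v,\beta)+G_2 . \tag{4.16}
$$
The $\mathcal B_i$ are matrices of size $O(\varepsilon\sigma^2+\varepsilon^2)$, together with all their derivatives. The remaining terms satisfy
$$
\|G\|_{H^s}\lesssim\varepsilon^M+\|R\|_s\big(\|R\|_s+\|\nabla q\|_{H^s}\big)\lesssim\varepsilon^M+\delta\big(|R|_s+|\nabla q|_s\big).
$$

*The pressure.* Let $\mathbb P$ be the Leray projection. The usual estimate for the Neumann problem gives $\|(1-\mathbb P)(v\cdot\nabla v)\|_{H^s}\lesssim\|v\|_{H^s}^2$. By (4.16), the field
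$$
h=\frac{\nabla q-\beta e_z}{\rho^a}-\mathcal B_1(v,\beta)-G_1+v\cdot\nabla u^a+(1-\mathbb P)(v\cdot\nabla v)
$$
equals $-v_t-(u^a\cdot\nabla v-v\cdot\nabla u^a)-\mathbb P(v\cdot\nabla v)$. So it is divergence free and tangent to the walls, and $\int h\cdot\nabla q=0$. Summing $\int T^\iota h\cdot T^\iota\nabla q$ over $|\iota|\le s$, and using Lemma 4.6 with $w=1$, we obtain
$$
|\nabla q|_s\lesssim|R|_s+\varepsilon^M,\qquad\text{hence}\qquad \|\mathbb Dv\|_{L^2}\lesssim\|R\|_s+\varepsilon^M. \tag{4.17}
$$
With (4.2) this gives the bound for $f$.

*The energy.* Let $w=e^{\Lambda\zeta}$ and
$$
\mathcal E_s=\sum_{|\iota|\le s}\int w\big(\rho^a|T^\iota v|^2+N^{-2}|T^\iota\beta|^2\big).
$$
Let $\mathcal D_s$ be the same expression with the additional factor $\sigma^2$. Apply $T^\iota$ to (4.16). The contributions to $\frac d{dt}\mathcal E_s$ are as follows, with $C_0$ independent of $\Lambda$.

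- Since $\mathbb Dw=-c\varepsilon\Lambda\sigma^2w+O(\varepsilon^2)$, the weight contributes $-c\varepsilon\Lambda\mathcal D_s+O(\varepsilon^2\mathcal E_s)$.
- We have $u^a\cdot\nabla=\delta^{-1}\big(u_1^aT_1+(u_2^a/\sin z)T_2\big)$. Thus $[T^\iota,u^a\cdot\nabla]$ is a combination of the $T^{\iota'}$ with $|\iota'|\le s$, with coefficients $O(\varepsilon\sigma^2+\varepsilon^2)$. Together with $\mathcal B_i$, $\mathbb D\rho^a$ and $\mathbb DN^{-2}$, it contributes at most $C_0\varepsilon\mathcal D_s+C\varepsilon^2\mathcal E_s$.
- By Moser's inequality, $[T^\iota,v\cdot\nabla](v,\beta)$ is $O(\|R\|_s^2)=O(\delta|R|_s)$ in $L^2$.
- The terms $\beta e_z$ and $N^2v_2$ cancel up to commutators. These commutators, those of $T^\iota$ with $1/\rho^a$, and $G$ contribute $O(\delta\mathcal E_s+\varepsilon^M\mathcal E_s^{1/2})$.
- For $|\iota|\ge1$ the pressure term obeys the same bound, by Lemma 4.6 and (4.17). For $\iota=0$ it is $O\big(\|R\|_0(|R|_s+\varepsilon^M)\big)$.

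With $\Lambda=C_0/c$ we conclude that
$$
\frac d{dt}\mathcal E_s\lesssim\varepsilon^2\mathcal E_s+\varepsilon^{-2}\big(\|R\|_0^2+\varepsilon^{2M}\big).
$$
Gronwall's inequality gives (4.15). ∎

**Proof of Theorem 1.1.** The positivity of $\alpha_*$ is Lemma 2.1 c). For integers $s\ge4$ and $H^s$ data with density bounded away from zero, (1.1) has a unique local solution, continuous in $H^s$ and with $\nabla p\in H^s$. Its lifespan is bounded below in terms of the $H^s$-norm and the lower bound of the density. For $\mu>0$ this is [5, Theorem 1 and Lemma 1]. For $\mu=0$ the same proof applies, with a constant-coefficient problem for the pressure.

Let $[0,t_1]\subset[0,\tau_0\varepsilon^{-2}]$ be an interval on which the solution exists and $\|R\|_s\le\varepsilon^{M-d}$. Since $M\ge2d$, Lemma 4.7 applies and gives $\|f\|_{L^2}\lesssim\varepsilon^M$. Proposition 4.1 then yields
$$
\int_0^{t_1}\|R\|_0^2\,dt\lesssim\varepsilon^{2M-7}.
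$$
By (4.15), $|R|_s\lesssim\varepsilon^{M-9/2}$, and therefore
$$
\|R\|_s\lesssim\varepsilon^{M-4s-9/2}=\varepsilon^{M-d+1/2}.
$$
For small $\varepsilon$ this improves the assumed bound. By continuity, the solution exists up to the time $\tau_0\varepsilon^{-2}$ and satisfies the first estimate in (1.5). The second follows from Proposition 3.2. ∎

## 5 The instability above the threshold

**Proof of Theorem 1.3.** We find a growing solution of (1.4) and transfer it to (1.1) by an expansion of high order, in the spirit of Grenier [11]. Put $A_0=A(\cdot,0)$. We treat the case $g_1>0>g_2$. In the other case the two waves exchange their roles.

*A growing mode.* Look for solutions of (1.4), with $A=A_0$, that are proportional to $e^{rT}$ with $r>0$. Put
$$
r'=\tfrac r2\big(|g_2|^{-1}+g_1^{-1}\big),\qquad r''=\tfrac r2\big(|g_2|^{-1}-g_1^{-1}\big).
$$
Multiplying $a_1$ and $a_2$ by $e^{-r''X}$ and by suitable constants leads to the Zakharov–Shabat system
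$$
y_1'=-r'y_1+\kappa A_0y_2,\qquad y_2'=r'y_2-\kappa A_0y_1 .
$$
Since $\kappa\int A_0>\pi/2$, for some $r'>0$ it has a solution decaying like $e^{-r'|X|}$; see [20]. Indeed, let $\vartheta$ be the angle of the solution that decays at $-\infty$, so that $\tan\vartheta=y_1/y_2$. Then $\vartheta'=\kappa A_0-r'\sin2\vartheta$ and $\vartheta(-\infty)=0$. For small $r'$ the angle exceeds $\pi/2$ somewhere, and for large $r'$ it tends to $0$ at $+\infty$. These properties are open and mutually exclusive, so $\vartheta(+\infty)=\pi/2$ for some $r'$. As $|r''|<r'$, we obtain a growing $L^2$-mode of (1.4).

The group generated by (1.4) differs from the unitary free transport group by Hilbert–Schmidt operators. For the first Duhamel iterate this follows from $g_1\ne g_2$ and $A_0\in L^2$, and the higher iterates inherit the bound. Hence the growth bound $r_*>0$ of the group is attained by an eigenfunction of its generator. Since $H^p$ is the domain of the $p$-th power of the generator, the eigenfunction lies in every $H^p$, and the growth bound on $H^p$ is also $r_*$. Let $(a_1,a_2)$ be the corresponding solution.

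*The expansion.* Let $\mathcal K$ be the class of profiles of $(X,T,z)$, $0\le T\le\tau_0/\varepsilon$, all of whose derivatives are $O(e^{(r_*+\eta)T})$ in $L^2$ for every $\eta>0$. Write $(k^j,\lambda^j)=\xi_1+(j-1)\xi_0$. Note that $A(X,\varepsilon T)-A_0=O(\varepsilon\langle T\rangle)$, together with its derivatives.

We apply $\mathcal P+\mathcal N'(U^a)$ to finite sums $\sum_jR_je^{i(k^jx-\lambda^jt)}$, starting from $R_j=a_j\Phi^j$ for $j=1,2$. The residual lies in $\varepsilon\mathcal K$. By (1.4), the pairings of its harmonics $j=1,2$ with $\Phi^j$ lie in $\varepsilon^2\mathcal K$.

Suppose that these two orders have been raised to $\varepsilon^l$ and $\varepsilon^{l+1}$. Inverting $P(k^j,\lambda^j)$, on its range if $j=1,2$, improves the whole residual to $\varepsilon^{l+1}\mathcal K$. Next add $\varepsilon^la_j'\Phi^j$ for $j=1,2$, where $a'\in\mathcal K$ solves an inhomogeneous version of (1.4). This improves the two pairings to $\varepsilon^{l+2}\mathcal K$. By induction, every order $l$ is reached with corrections in $\varepsilon\mathcal K$.

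Let $t_*=(d+1)|\log\varepsilon|/(\varepsilon r_*)$. Taking the real or the imaginary part and rescaling, we obtain a real function $R^*$ with
$$
\|R^*(0)\|_s\le\varepsilon^M,\qquad \|R^*(t_*)\|_0\gtrsim\varepsilon^{M-d-1}.
$$
On $[0,t_*]$ it solves (4.1) with a source of size $O(\varepsilon^{M+l-d-2})$ in $L^2$.

*Conclusion.* Suppose that the solutions $U$ and $U'$ with data $U^a(0)$ and $U^a(0)+R^*(0)$ both satisfy the first bound in (1.5) on $[0,t_*]$. The estimate (4.17) uses neither (H3) nor the area condition. By (4.2) and (4.17), the difference $U'-U$ therefore solves (4.1) with a source of size $O(\varepsilon^{2M-2d})$.

The unweighted energy estimate for (4.1) has a growth rate $C_1\varepsilon$, where for small $\varepsilon$ the constant $C_1$ is independent of $M$ and $l$. Hence
$$
\|(U'-U-R^*)(t_*)\|_0\lesssim\varepsilon^{-C_2}\big(\varepsilon^{2M-2d}+\varepsilon^{M+l-d-2}\big),
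$$
with $C_2$ independent of $M$ and $l$. For large $M$ and $l$ the right-hand side is $O(\varepsilon^M)$. Then $\|(U'-U)(t_*)\|_0\gtrsim\varepsilon^{M-d-1}$, which contradicts $\|U'-U\|_s\le2\varepsilon^{M-d}$. ∎
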